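\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ell}{\operatorname{Ell}}
\newcommand{\hEll}{\widehat{\operatorname{Ell}}}
\newcommand{\Est}{E_{\mathrm{st}}}
\newcommand{\Mat}{\operatorname{Mat}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{On the stringy invariants and elliptic genera of non-log-terminal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
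\keywords{stringy $E$-function, singular elliptic genus, log discrepancies, meromorphic Jacobi forms}

\begin{abstract}
The formulas defining Batyrev's stringy $E$-function and the singular elliptic genus of Borisov and Libgober make sense on every log resolution whose log discrepancies are all nonzero. Veys asked whether the resulting stringy invariants are independent of the choice of such a resolution. We show that they are not, and that the elliptic genus is not either. The counterexample is a projective variety of dimension $8$ with Cartier canonical divisor and a single singular point. It has two projective log resolutions whose stringy Euler numbers differ by $24$, and whose elliptic genera differ by the Jacobi form $8\theta(3z;\tau)/\theta(z;\tau)$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Stringy invariants of singular varieties were introduced by Batyrev \cite{Ba} in connection with mirror symmetry. Let $X$ be a normal complex projective variety with $K_X$ a $\Q$-Cartier divisor, and let $\pi:Y\to X$ be a log resolution with exceptional divisors $E_j$. The \textit{log discrepancies} $a_j$ are defined by
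\[
K_Y+\Delta=\pi^*K_X,\qquad \Delta=\sum_j(1-a_j)E_j .
\]
Denote by $E_J^\circ$ the set of points of $Y$ that lie on $E_j$ precisely for $j\in J$, and by $E(\,\cdot\,;u,v)$ the Hodge--Deligne polynomial. The \textit{stringy $E$-function} is
\begin{equation}\label{eq:Est}
\Est(Y,\Delta):=\sum_J E(E_J^\circ;u,v)\prod_{j\in J}\frac{uv-1}{(uv)^{a_j}-1},
\end{equation}
and its limit at $u=v=1$ is the \textit{stringy Euler number}. Batyrev proved by motivic integration that \eqref{eq:Est} depends only on $X$ if $X$ is log terminal, that is, if all $a_j$ are positive.

A second invariant of this kind comes from the theory of Jacobi forms. Following work of Totaro \cite{To} on flops, Borisov and Libgober \cite{BL1,BL2} defined the \textit{singular elliptic genus} $\Ell(Y,\Delta)$ (see Definition \ref{def:ell}). They deduced from the weak factorization theorem \cite{AKMW} that it too depends only on $X$ in the log terminal case.

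Neither formula requires the $a_j$ to be positive. It is enough that they are nonzero, and we call a log resolution with this property \textit{admissible}. This suggests using the same formulas for every variety that has an admissible resolution. However, both proofs of independence break down. The motivic integral diverges, and a chain of blow-ups and blow-downs between two admissible resolutions may create a divisor of log discrepancy zero. This difficulty is discussed for the elliptic genus in \cite{BL1}. For stringy invariants, Veys asked explicitly whether all admissible resolutions give the same result (see \cite{Ve1} and \cite[Section 8]{Ve3}).

Several positive results are known. Veys \cite{Ve2} defined stringy invariants of normal surfaces without strictly log canonical singularities, and Waelder \cite{Wa3} treated the elliptic genus of surfaces. In higher dimension, Veys \cite{Ve1} used relative minimal models to construct stringy zeta functions. Borisov and Libgober \cite{BL1} proposed to perturb the log discrepancies by a small multiple of an auxiliary divisor on $X$, which compares two resolutions when both are adapted to that divisor.

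We prove that the answer to the general question is negative. Throughout, $\theta(z;\tau)$ denotes the odd Jacobi theta function \eqref{eq:theta}.

\begin{theorem}\label{thm:main}
There exist a normal projective variety $X$ of dimension $8$, with exactly one singular point and with $K_X$ Cartier and ample, and two projective log resolutions $\pi^\pm:Y^\pm\to X$ with the following properties.
\begin{enumerate}
\item Both resolutions are isomorphisms over the smooth locus of $X$, and all their log discrepancies belong to $\{-2,-1,1\}$.
\item Writing $K_{Y^\pm}+\Delta^\pm=(\pi^\pm)^*K_X$, we have
\[
\Est(Y^-,\Delta^-)-\Est(Y^+,\Delta^+)=8(uv)^3\left(1+uv+u^2v^2\right).
\]
In particular, the two stringy Euler numbers differ by $24$.
\item We have
\[
\Ell(Y^-,\Delta^-)-\Ell(Y^+,\Delta^+)=8\,\frac{\theta(3z;\tau)}{\theta(z;\tau)}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
All three invariants are multiplicative and do not vanish on projective spaces. The varieties $X\times\PP^k$ therefore give counterexamples in every dimension $\geq 8$. Our construction does not decide the question in dimensions $3$ to $7$.
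\end{remark}

The two resolutions are related by flips along which the log canonical divisor is trivial. For log terminal pairs such a flip preserves the elliptic genus, because the change is the sum of the residues of an elliptic function (see \cite{BL2,Liu} for arguments of this type). In our case that function has a pole in the coefficient of the boundary divisor. The leading Laurent coefficient at this pole is the Jacobi form in Theorem \ref{thm:main}.

Section 2 collects what we need about elliptic genera. In Section 3, we describe the flip and compute its effect on the stringy $E$-function. In Section 4, we study the local elliptic genus of the determinant and use it to find the effect of the flip on the elliptic genus. The variety $X$ and its resolutions are constructed in Section 5, and Theorem \ref{thm:main} is proved in Section 6.

\section{Elliptic genera of pairs}

\subsection{The elliptic genus}
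We fix $\tau$ in the upper half plane, write $e(w):=e^{2\pi iw}$, and set
\begin{equation}\label{eq:theta}
\theta(w)=\theta(w;\tau):=\sum_{\nu\in\frac12+\Z}e\left(\tfrac12\nu^2\tau+\nu\left(w+\tfrac12\right)\right).
\end{equation}
This function is odd, and its zeros are simple and form the lattice $\Z\tau+\Z$. We also fix $z\in\C$ with $2z\notin\Z\tau+\Z$, and define
\[
\Phi_a(w):=\frac{\theta'(0)\,\theta(w-az)}{\theta(w)\,\theta(-az)},\qquad \kappa:=\frac{\theta'(0)}{\theta(-z)}.
\]
The function $\Phi_a(w)$ is meromorphic in $a$ and $w$, and it has a simple pole with residue $1$ at $w=0$. The elliptic transformation law of $\theta$ gives
\begin{equation}\label{eq:Phi}
\Phi_a(w+1)=\Phi_a(w),\qquad \Phi_a(w+\tau)=e(az)\Phi_a(w).
\end{equation}
As a function of $a$, it is regular at $a=-2,-1,1$ and has a simple pole at $a=0$. More precisely,
\begin{equation}\label{eq:pole}
\lim_{\epsilon\to0}\ (-\epsilon z)\,\Phi_\epsilon(w)=1,
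\end{equation}
locally uniformly for $w\notin\Z\tau+\Z$.

\begin{definition}\label{def:ell}
Let $Y$ be a smooth projective variety of dimension $n$ with Chern roots $\xi_i$. Let $\Delta=\sum_j(1-a_j)E_j$ be a simple normal crossing divisor with all $a_j\neq0$, and put $\eta_j:=c_1(\OO(E_j))$. We set
\begin{equation}\label{eq:ell}
\hEll(Y,\Delta):=\int_Y\prod_{i=1}^n\xi_i\Phi_1(\xi_i)\prod_j\frac{\Phi_{a_j}(\eta_j)}{\Phi_1(\eta_j)},\qquad
\Ell(Y,\Delta):=\kappa^{-n}\,\hEll(Y,\Delta).
\end{equation}
\end{definition}

This is the definition of \cite{BL1}, normalized so that $\Ell(Y,0)$ is the usual two-variable elliptic genus. Disjoint components with the same $a_j$ may be treated as a single smooth divisor, both here and in \eqref{eq:Est}.

\subsection{Local elliptic genera}
Suppose that a torus $T$ acts on a smooth quasi-projective variety $Y$, preserves $\Delta$, and has compact fixed locus. Let $\mathcal E$ be the integrand of \eqref{eq:ell}, formed with equivariant classes, and define
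\begin{equation}\label{eq:loc}
\hEll_T(Y,\Delta):=\sum_{F}\int_F\frac{\mathcal E|_F}{e_T(N_{F/Y})}.
\end{equation}
Here $F$ runs over the components of $Y^T$, and $e_T$ is the equivariant Euler class. This is a meromorphic function on the Lie algebra of $T$, and it is also meromorphic in the $a_j$. An isolated fixed point contributes the product of $\Phi_a(w)$ over its tangent weights $w$, where $a=a_j$ for the direction normal to $E_j$ and $a=1$ for the other directions. If $Y$ is projective, the Atiyah--Bott localization formula shows that \eqref{eq:loc} is holomorphic at the origin, with value $\hEll(Y,\Delta)$.

We use the following case of Waelder's equivariant change of variables formula \cite{Wa1,Wa2} (see also \cite{RW}). We apply it only to log terminal pairs.

\begin{proposition}\label{pro:Wa}
Let $V$ be a representation of $T$ with nonzero weights, and let $\Delta$ be an invariant $\Q$-divisor such that $(V,\Delta)$ is Kawamata log terminal. Let $\pi:Y\to V$ be an equivariant projective log resolution of $(V,\Delta)$, and write $K_Y+\Delta_Y=\pi^*(K_V+\Delta)$. Then $\hEll_T(Y,\Delta_Y)$ does not depend on $\pi$.
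\end{proposition}

We call the common value the \textit{local elliptic genus} of $(V,\Delta)$.

\section{A flip of the determinant}

\subsection{The varieties $P^\pm$}
Write a $3\times3$ matrix as $M=\binom{x}{y}$, where $x$ is its first row and $y$ is the remaining $2\times 3$ block. Let $w=(w_0,w_1)\in\C^2$, and let $(\C^\times)^2$ act by
\[
(\lambda,\mu)\cdot(x,y,w):=(\lambda x,\mu y,\lambda\mu w).
\]
We define
\[
P^+:=\{x\neq0,\ (y,w)\neq0\}/(\C^\times)^2,\qquad
P^-:=\{y\neq0,\ (x,w)\neq0\}/(\C^\times)^2 .
\]
The first is a $\PP^7$-bundle over $\PP^2$, and the second is a $\PP^4$-bundle over $\PP^5$. They have in common the open set $P^\circ$ where $x\neq0$ and $y\neq0$. Line bundles on $P^\pm$ are labelled by bidegrees, the variables $x$, $y$, $w$ having bidegrees $(1,0)$, $(0,1)$, $(1,1)$. Thus
\begin{equation}\label{eq:deg}
\OO(-K_{P^\pm})=\OO(5,8),\qquad \det M\in H^0\left(P^\pm,\OO(1,2)\right).
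\end{equation}

The twenty monomials $x_iy_{jk}$, $w_0$, $w_1$ generate $\OO(1,1)$ and define morphisms $h^\pm:P^\pm\to\PP^{19}$. Let $\ell\subset\PP^{19}$ be the line on which the first eighteen coordinates vanish. Then $P^\pm\smallsetminus P^\circ=(h^\pm)^{-1}(\ell)$, and the fibre of $h^\pm$ over a point of $\ell$ is
\[
\Sigma^+\cong\PP^2\quad(\text{where }y=0),\qquad \Sigma^-\cong\PP^5\quad(\text{where }x=0).
\]
The determinant vanishes on both of these.

The matrix $M$ is nowhere zero on $P^\pm$. Hence the divisor $D_P:=\{\det M=0\}$ has two smooth strata, on which $M$ has rank two and rank one. We denote the second by $R_P$. On the chart where the entry $m_{ij}$ equals $1$, we have
\begin{equation}\label{eq:schur}
\det M=\pm(p_1p_4-p_2p_3),
\end{equation}
where $p_1,\dots,p_4$ are the functions $m_{kl}-m_{kj}m_{il}$ with $k\neq i$ and $l\neq j$. They are part of a coordinate system, and they cut out $R_P$.

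Let $N\subset P^\pm$ be a smooth subvariety transversal to both strata, and let $\widetilde N$ be its blow-up along $N\cap R_P$. By \eqref{eq:schur}, this is a log resolution of $(N,cD_P|_N)$ for every $c$. The strict transform $E_1$ of $D_P|_N$ and the exceptional divisor $E_2$ have log discrepancies
\begin{equation}\label{eq:disc}
a_1=1-c,\qquad a_2=4-2c .
\end{equation}
We write $\Delta_c:=(1-a_1)E_1+(1-a_2)E_2$. The value we need is $c=3$, for which $a_1=a_2=-2$.

\subsection{The change of the stringy $E$-function}
Put $\LL:=uv$. The \textit{contribution} of a locally closed set $S\subset N$ is the sum \eqref{eq:Est} for $(\widetilde N,\Delta_3)$, with each $E_J^\circ$ replaced by its part lying over $S$.

\begin{proposition}\label{pro:E}
Suppose that $N$ contains a fibre $\Sigma^\pm$. The contribution of $\Sigma^+$ is $\LL^3(1+\LL+\LL^2)$, and the contribution of $\Sigma^-$ is $2\LL^3(1+\LL+\LL^2)$.
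\end{proposition}

\begin{proof}
By \eqref{eq:schur}, each $E_J^\circ$ lying over a stratum is Zariski locally trivial over it. We may therefore compute point by point. A point of rank two contributes
\[
b:=\frac{\LL-1}{\LL^{-2}-1}=-\frac{\LL^2}{\LL+1}.
\]
The fibre over a point of rank one is a $\PP^3\subset E_2$, which meets $E_1$ in $\PP^1\times\PP^1$. Such a point contributes
\[
(\LL^3-\LL)b+(\LL+1)^2b^2=-\LL^3(\LL-1)+\LL^4=\LL^3 .
\]
All points of $\Sigma^+\cong\PP^2$ have rank one, which gives the first claim. In $\Sigma^-\cong\PP^5$, the points of rank one form a copy of $\PP^1\times\PP^2$, whose complement has $E$-polynomial $(1+\LL+\LL^2)(\LL^3-\LL)$. The contribution of $\Sigma^-$ is thus
\[
(1+\LL+\LL^2)\left((\LL+1)\LL^3+(\LL^3-\LL)b\right)=2\LL^3(1+\LL+\LL^2).\qedhere
\]
\end{proof}

\begin{remark}
Blowing up $\{y=0\}$ in $P^+$ or $\{x=0\}$ in $P^-$ produces the same divisor. Its log discrepancy with respect to $cD_P$ is $6-2c$ on the first side and $3-c$ on the second. These numbers agree only for $c=3$, where both vanish.
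\end{remark}

\section{The function $I_n^{(c)}(\alpha;\beta)$}

In this section we prove the analogue of Proposition \ref{pro:E} for the elliptic genus. For $\alpha,\beta\in\C^n$ and $c\in\C$, we define the meromorphic function
\begin{equation}\label{eq:I}
I_n^{(c)}(\alpha;\beta):=\sum_{\sigma\in S_n}\ \prod_{j<i}\Phi_1\left(\beta_{\sigma(i)}-\beta_{\sigma(j)}\right)\Phi_1\left(\alpha_i+\beta_{\sigma(j)}\right)\prod_{i=1}^n\Phi_{n+1-i-c}\left(\alpha_i+\beta_{\sigma(i)}\right).
\end{equation}
Let $T=(\C^\times)^{2n}$ act on the space $\Mat_n$ of $n\times n$ matrices by scaling rows and columns, so that the $(i,j)$ entry has weight $\alpha_i+\beta_j$.

\begin{lemma}\label{lem:I}
For rational $c$ with $0<c<1$, the function $I_n^{(c)}$ is the local elliptic genus of the pair $(\Mat_n,c\{\det=0\})$. For all $c$, it is invariant under permutations of the $\alpha_i$, under permutations of the $\beta_j$, and under the exchange of $\alpha$ and $\beta$.
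\end{lemma}

\begin{proof}
Let $Y$ be the variety of pairs $(M,F_\bullet)$, where $F_\bullet$ is a complete flag in $\C^n$ and the $i$-th row of $M$ lies in $F_i$ for every $i$. It is a vector bundle over the flag variety. The map $Y\to\Mat_n$ is projective, and it is an isomorphism over the invertible matrices.

Over a standard chart of the flag variety, and up to a permutation of the columns, this map is $(L,U)\mapsto LU$, with $L=(l_{ij})$ lower triangular and $U$ upper unitriangular. The determinant pulls back to $\pm\prod_i l_{ii}$, and the Jacobian is $\pm\prod_i l_{ii}^{\,n-i}$. Hence $Y$ is a log resolution, and the divisor $\{l_{ii}=0\}$ has log discrepancy $n+1-i-c$. This is positive for $c<1$.

The fixed points are the coordinate flags $F_i=\langle e_{\sigma(1)},\dots,e_{\sigma(i)}\rangle$ with $M=0$. The weights along the flag variety are $\beta_{\sigma(i)}-\beta_{\sigma(j)}$ for $j<i$, and the weight of the direction $l_{ij}$ is $\alpha_i+\beta_{\sigma(j)}$ for $j\leq i$. So \eqref{eq:loc} becomes \eqref{eq:I}.

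Permutations of rows, permutations of columns and transposition preserve the pair. By Proposition \ref{pro:Wa}, the symmetries hold for rational $0<c<1$. They then hold for all $c$ by meromorphic continuation.
\end{proof}

By \eqref{eq:pole}, the function $I_3^{(c)}$ has at most a simple pole at $c=3$. We next compute its leading Laurent coefficient.

\begin{proposition}\label{pro:Laurent}
We have
\[
\lim_{\epsilon\to0}\ (-\epsilon z)\,I_3^{(3-\epsilon)}(\alpha;\beta)=\kappa^8\,\frac{\theta(3z)}{\theta(z)},
\]
locally uniformly on the set where no $\alpha_i+\beta_j$, and no $\beta_i-\beta_j$ with $i\neq j$, lies in $\Z\tau+\Z$.
\end{proposition}

\begin{proof}
The indices in the last product of \eqref{eq:I} are $\epsilon$, $\epsilon-1$ and $\epsilon-2$. By \eqref{eq:pole}, the limit exists locally uniformly. It is obtained from \eqref{eq:I} by deleting the factor $\Phi_\epsilon(\alpha_1+\beta_{\sigma(1)})$ and setting $\epsilon=0$. In particular, it does not depend on $\alpha_1$. By the symmetries in Lemma \ref{lem:I}, it depends on none of the $\alpha_i$ and $\beta_j$.

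We may thus take $\beta_j=-jz$. If $\sigma$ is not the identity, there are $j<i$ with $\sigma(j)=\sigma(i)+1$, and the corresponding term contains the factor $\Phi_1(z)=0$. The remaining term is the product of the three expressions
\begin{align*}
\Phi_1(-z)^2\,\Phi_1(-2z)&=\kappa^3\,\frac{\theta(2z)\theta(3z)}{\theta(z)^2},\\
\Phi_1(\alpha_2-z)\,\Phi_{-1}(\alpha_2-2z)&=-\kappa^2,\\
\Phi_1(\alpha_3-z)\,\Phi_1(\alpha_3-2z)\,\Phi_{-2}(\alpha_3-3z)&=-\kappa^3\,\frac{\theta(z)}{\theta(2z)}.
\end{align*}
Multiplying them gives the claim.
\end{proof}

Let $Q^\pm:=\{w_1=0\}\subset P^\pm$. These are smooth projective varieties of dimension $8$, transversal to both strata of $D_P$.

\begin{proposition}\label{pro:flip}
We have
\[
\Ell\big(\widetilde Q^-,\Delta_3\big)-\Ell\big(\widetilde Q^+,\Delta_3\big)=\frac{\theta(3z)}{\theta(z)}.
\]
\end{proposition}

\begin{proof}
The torus $T=(\C^\times)^6$ acts on $\widetilde Q^\pm$, and we compare the two sums \eqref{eq:loc} for small generic $\alpha$ and $\beta$. The locus $w_0=0$ in $Q^\pm$ lies in $P^\circ$, so the fixed components over it contribute equally to both sums.

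The open set $\{w_0\neq0\}$ of $Q^+$, respectively $Q^-$, is the quotient of $\{x\neq0\}$, respectively $\{y\neq0\}$, by the action $(x,y)\mapsto(\lambda x,\lambda^{-1}y)$ on $\Mat_3$. Its fixed points are the classes of the matrix units $e_{ij}$, where $i=1$ for $Q^+$ and $i\in\{2,3\}$ for $Q^-$. Let $\Lambda_{ij}(c)$ be the total contribution to $\hEll_T(\widetilde Q^\pm,\Delta_c)$ of the fixed components over $e_{ij}$, and put
\[
\Lambda^+(c):=\sum_j\Lambda_{1j}(c),\qquad \Lambda^-(c):=\sum_j\left(\Lambda_{2j}(c)+\Lambda_{3j}(c)\right).
\]
By \eqref{eq:disc}, these functions are holomorphic at $c=3$.

Set $\alpha(s):=(\alpha_1+s,\alpha_2-s,\alpha_3-s)$, and let $s_{ij}$ be the solution of $\alpha_i(s)+\beta_j=0$. On the chart $m_{ij}=1$, the $(k,l)$ entry has weight $\alpha_k(s_{ij})+\beta_l$. By \eqref{eq:schur}, the pair on this chart is equivariantly the product of $\C^4$ with $(\Mat_2,c\{\det=0\})$. Proposition \ref{pro:Wa} and Lemma \ref{lem:I} give
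\begin{equation}\label{eq:Lambda}
\Lambda_{ij}(c)=\prod_{l\neq j}\Phi_1(\beta_l-\beta_j)\prod_{k\neq i}\Phi_1\left(\alpha_k(s_{ij})+\beta_j\right)\cdot I_2^{(c)}\left((\alpha_k(s_{ij}))_{k\neq i};(\beta_l)_{l\neq j}\right).
\end{equation}
This holds first for rational $0<c<1$, and then for all $c$ by meromorphic continuation.

Now let $c=3-\epsilon$ with $\epsilon\neq0$ small, and consider
\[
\Psi(s):=I_3^{(c)}(\alpha(s);\beta).
\]
Modulo $\Z\tau+\Z$, its only poles are simple poles at the nine points $s_{ij}$. Only the terms of \eqref{eq:I} with $\sigma(1)=j$ are singular at $s_{1j}$, and comparison with \eqref{eq:Lambda} shows that the residue there is $\Lambda_{1j}(c)$. By the symmetry in the $\alpha_i$, the residue at $s_{ij}$ for $i\in\{2,3\}$ is $-\Lambda_{ij}(c)$. The sign comes from $\alpha_i(s)=\alpha_i-s$.

For each $i$, the indices of the factors of \eqref{eq:I} that involve $\alpha_i$ add up to $(i-1)+(4-i-c)=\epsilon$. Therefore \eqref{eq:Phi} yields
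\[
\Psi(s+1)=\Psi(s),\qquad \Psi(s+\tau)=e(\epsilon z-2\epsilon z)\Psi(s)=e(-\epsilon z)\Psi(s).
\]
Put $s_0:=-(1+\tau)/2$. The period parallelogram with corner $s_0$ is centred at $0$ and contains all the $s_{ij}$. Integrating around it, we obtain
\[
\Lambda^+(c)-\Lambda^-(c)=\frac{1-e(-\epsilon z)}{2\pi i}\int_{s_0}^{s_0+1}\Psi(s)\,ds .
\]
The factor in front of the integral is $\epsilon z+O(\epsilon^2)$. Letting $\epsilon\to0$ and using Proposition \ref{pro:Laurent}, we find
\[
\hEll_T\big(\widetilde Q^-,\Delta_3\big)-\hEll_T\big(\widetilde Q^+,\Delta_3\big)=\Lambda^-(3)-\Lambda^+(3)=\kappa^8\,\frac{\theta(3z)}{\theta(z)}.
\]
It remains to let $\alpha,\beta\to0$ and to divide by $\kappa^8$.
\end{proof}\begin{remark}
As $\tau\to i\infty$, the quotient $\theta(3z)/\theta(z)$ tends to $e(-z)+1+e(z)$. This equals $\LL^{-4}$ times the difference found in Proposition \ref{pro:E}, evaluated at $\LL=e(z)$. The two independent computations thus agree under the usual specialization of the elliptic genus to the stringy $\chi_y$-genus.
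\end{remark}

\section{Two resolutions of an isolated singularity}

Up to now the determinantal divisor has been a boundary with a prescribed coefficient. In this section we make it the exceptional divisor over an isolated singular point, in such a way that its coefficient is $3$. All modifications take place away from the flipped fibres.

\subsection{The variety $X$}
Choose a general hypersurface of degree $8$ in $\PP^{19}$, and let $B^\pm\subset P^\pm$ be its preimage under $h^\pm$. Let $G\subset B^\pm$ be the preimage of a general cubic hypersurface, and put $D:=D_P\cap B^\pm$ and $R:=R_P\cap B^\pm$. We use the same letters for corresponding subvarieties on the two sides.

By Bertini's theorems, $B^\pm$ is smooth, irreducible of dimension $8$, and transversal to both strata of $D_P$. Moreover, $D$ is irreducible, and $G$ is smooth and transversal to $R$ and to $D\smallsetminus R$. The octic meets $\ell$ transversally in eight points, at which $w_0\neq0$, and none of these lies on the cubic. So $B^\pm\smallsetminus P^\circ$ consists of eight fibres $\Sigma^\pm$, which are contained in $D$ and disjoint from $G$. By \eqref{eq:deg} and adjunction, $K_{B^\pm}$ has bidegree $(3,0)$. Since $D$ and $G$ have bidegrees $(1,2)$ and $(3,3)$, we get
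\begin{equation}\label{eq:KB}
K_{B^\pm}+3D\sim2G .
\end{equation}

Let $\rho:Z^\pm\to B^\pm$ be the blow-up of the complete intersection $D\cap G$, with exceptional Cartier divisor $F$. If $f$ and $g$ are local equations of $D$ and $G$, then $Z^\pm$ is covered by the hypersurfaces
\[
f=tg\qquad\text{and}\qquad g=t'f ,
\]
where $t$ and $t'=1/t$ are coordinates on $\PP^1$. The Cartier divisors
\[
D':=\rho^*D-F=\{t=0\},\qquad G':=\rho^*G-F=\{t'=0\}
\]
are disjoint, and $\rho$ maps $D'$ isomorphically onto $D$.

The second chart is smooth because $G$ is smooth, so $Z^\pm\smallsetminus D'$ is smooth. Along $D'$, the first chart is singular only over $R\cap G$, which has codimension $5$. Hence $Z^\pm$ is normal and Gorenstein. Adjunction gives $K_{Z^\pm}=\rho^*K_{B^\pm}+F$, and \eqref{eq:KB} becomes
\begin{equation}\label{eq:KZ}
K_{Z^\pm}+3D'\sim2G' .
\end{equation}
The flipped fibres lie in $D'$, so $Z^+\smallsetminus D'=Z^-\smallsetminus D'$.

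\begin{proposition}\label{pro:X}
There exist a normal projective variety $X$, a point $o\in X$, and morphisms $\varphi^\pm:Z^\pm\to X$ that contract $D'$ to $o$ and restrict to the same isomorphism $Z^\pm\smallsetminus D'\to X\smallsetminus\{o\}$. The divisor $K_X$ is Cartier and ample, the point $o$ is the only singular point of $X$, and
\begin{equation}\label{eq:KX}
K_{Z^\pm}+3D'=(\varphi^\pm)^*K_X .
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathfrak d$ be the linear system on $B^\pm$ given by the forms of bidegree $(2,1)$. Its members are linearly equivalent to $G-D$, so $|G'|$ contains both $G'$ and $D'+\rho^*\mathfrak d$. On $B^+$ the system $\mathfrak d$ is very ample, because $P^+$ embeds in $\PP^2\times\PP^{19}$. On $B^-$ its base locus is the union of the eight fibres $\Sigma^-$. In both cases the base locus of $D'+\rho^*\mathfrak d$ is $D'$, which is disjoint from $G'$. Thus $|G'|$ has no base points.

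The varieties $Z^+$ and $Z^-$ are normal and isomorphic in codimension one, so the section rings of $G'$ on them coincide. We define
\[
X:=\operatorname{Proj}\bigoplus_{k\geq0}H^0\left(Z^\pm,\OO(kG')\right).
\]
This is a normal projective variety. The natural morphisms $\varphi^\pm:Z^\pm\to X$ have connected fibres and agree on the common open set. There is an ample Cartier divisor $A$ on $X$ that pulls back to $G'$. Since $D'$ is irreducible and disjoint from $G'$, it is contracted to a point $o$, which is the same on both sides.

Let $C\subset Z^+$ be an irreducible curve not contained in $D'$. Then
\[
G'\cdot C=D'\cdot C+(G-D)\cdot\rho_*C,
\]
and both terms are nonnegative. The second is positive unless $C$ is a fibre of $\rho$, in which case the first equals $1$. So $\varphi^+$ contracts no curve outside $D'$. By Zariski's main theorem, it maps $Z^+\smallsetminus D'$ isomorphically onto $X\smallsetminus\{o\}$. The same then holds for $\varphi^-$.

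Restricting \eqref{eq:KZ} to the complement of $D'$ gives $K_X\sim2A$. The two sides of \eqref{eq:KX} are therefore linearly equivalent. They differ by a multiple of $D'$, so they are equal. Finally, $o$ is singular because $D'$ has negative discrepancy.
\end{proof}

\subsection{The resolutions}
Let $R'\subset D'$ be the subvariety corresponding to $R\subset D$. We define $Y^\pm$ by first blowing up $R'$ in $Z^\pm$, and then blowing up the reduced singular locus of the result. Let $\pi^\pm:Y^\pm\to X$ be the induced morphisms.

\begin{proposition}\label{pro:Y}
The morphisms $\pi^\pm$ are projective log resolutions and are isomorphisms over $X\smallsetminus\{o\}$. Their log discrepancies belong to $\{-2,-1,1\}$. Over $B^\pm\smallsetminus G$, the pair $(Y^\pm,\Delta^\pm)$ coincides with $(\widetilde B^\pm,\Delta_3)$.
\end{proposition}

\begin{proof}
Both centres lie over $D'$, so $\pi^\pm$ is an isomorphism over $X\smallsetminus\{o\}$. By \eqref{eq:KX}, we have to compute log discrepancies with respect to $(Z^\pm,3D')$. Away from $G$ the morphism $\rho$ is an isomorphism, and the first blow-up gives the smooth variety $\widetilde B^\pm$. This proves the last assertion, and the divisors $E_1$ and $E_2$ have log discrepancy $-2$ by \eqref{eq:disc}. At points of $D'\smallsetminus R'$, both $Z^\pm$ and $D'$ are smooth and nothing is blown up.

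It remains to consider the points of $R'$ over $G$. By \eqref{eq:schur} and transversality, $Z^\pm$ is locally analytically the product of $\C^3$ with the hypersurface
\[
tg=p_1p_4-p_2p_3 ,
\]
where $D'=\{t=0\}$ and $R'=\{t=p_1=\dots=p_4=0\}$. We omit the factor $\C^3$. A local generator of $\OO(K_{Z^\pm}+3D')$ is
\[
\Omega=t^{-4}\,dt\wedge dp_1\wedge dp_2\wedge dp_3\wedge dp_4 ,
\]
and the log discrepancy of a divisor is one more than the order of $\Omega$ along it.

In the chart $p_i=tp_i'$ of the first blow-up, the equation becomes $g=t(p_1'p_4'-p_2'p_3')$. This chart is smooth, with coordinates $t$ and $p'_i$. The preimage of $D'$ is the smooth divisor $E_3:=\{t=0\}$. The form $\Omega$ has order zero along it, so its log discrepancy is $1$.

The four remaining charts are equivalent by symmetry. In the first of them, put $t=p_1t_1$, $p_i=p_1p_i'$ for $i\geq2$, and $r:=p_4'-p_2'p_3'$. The chart is the product of $\C^2$, with coordinates $p_2'$ and $p_3'$, and the threefold node
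\begin{equation}\label{eq:node}
t_1g=p_1r .
\end{equation}
In these coordinates,
\[
\Omega=\pm\,t_1^{-3}p_1r\ \frac{dt_1}{t_1}\wedge\frac{dp_1}{p_1}\wedge\frac{dr}{r}\wedge dp_2'\wedge dp_3' .
\]
The variety \eqref{eq:node} is toric. Blowing up its vertex gives a smooth toric variety, whose boundary has simple normal crossings. The preimage of $D'=\{p_1t_1=0\}$ consists of the exceptional divisor $E_4$ and the strict transforms of
\[
E_1=\{t_1=r=0\},\qquad E_2=\{t_1=p_1=0\},\qquad E_3=\{g=p_1=0\}.
\]
The log discrepancy of a toric divisor is the order of $t_1^{-3}p_1r$ along it. For $E_1$, $E_2$, $E_3$, $E_4$ this gives $-2$, $-2$, $1$, $-1$, respectively.
\end{proof}

\section{Proof of the main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{pro:X} and \ref{pro:Y} provide $X$ and $\pi^\pm$, and they prove (1). By construction, the pairs $(Y^+,\Delta^+)$ and $(Y^-,\Delta^-)$ are identical over $P^\circ$. Near each of the eight remaining fibres $\Sigma^\pm$, they coincide with $(\widetilde B^\pm,\Delta_3)$.

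The Hodge--Deligne polynomial is additive. The difference of the two stringy $E$-functions is therefore eight times the difference between the contributions of $\Sigma^-$ and $\Sigma^+$. Proposition \ref{pro:E} now gives (2).

For (3), we first identify neighbourhoods of these fibres. The open set $\{w_0\neq0\}$ of $P^\pm$ is the product of $Q^\pm\cap\{w_0\neq0\}$ with the affine line with coordinate $w_1/w_0$. Since the octic is transversal to $\ell$, near each of the eight intersection points it is a graph expressing $w_1/w_0$ as a holomorphic function of the $x_iy_{jk}/w_0$. For small $\delta>0$, the projection to $Q^\pm$ thus maps a neighbourhood of each fibre $\Sigma^\pm\subset B^\pm$ biholomorphically onto
\[
U_\delta^\pm:=\left\{|x_iy_{jk}|<\delta|w_0|\ \text{ for all }i,j,k\right\}\subset Q^\pm .
\]
These maps respect the rank of $M$ and the identification of the two sides over $P^\circ$. They lift to isomorphisms between eight disjoint open subsets of $(Y^\pm,\Delta^\pm)$ and the part of $(\widetilde Q^\pm,\Delta_3)$ over $U_\delta^\pm$.

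We compute \eqref{eq:ell} with Chern forms. Choose Hermitian metrics on the tangent bundles of $\widetilde Q^\pm$ and on the bundles $\OO(E_1)$ and $\OO(E_2)$, in such a way that the metrics on the two sides agree outside the preimages of $U^\pm_{\delta/2}$. Transport them to the eight open subsets of $Y^\pm$. On those subsets, give $\OO(E_3)$ and $\OO(E_4)$ their trivial metrics, so that their factors in \eqref{eq:ell} equal $1$ there. After shrinking the subsets slightly, extend all these metrics to $Y^\pm$ by a partition of unity, in the same way on both sides.

The integrands on $Y^+$ and $Y^-$ now agree outside the eight copies of the preimage of $U_{\delta/2}^\pm$. On each copy they equal the integrands on $\widetilde Q^+$ and $\widetilde Q^-$, and these in turn agree outside that preimage. Hence
\[
\Ell(Y^-,\Delta^-)-\Ell(Y^+,\Delta^+)=8\left(\Ell\big(\widetilde Q^-,\Delta_3\big)-\Ell\big(\widetilde Q^+,\Delta_3\big)\right),
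\]
and (3) follows from Proposition \ref{pro:flip}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKMW} D. Abramovich, K. Karu, K. Matsuki, and J. W\l odarczyk, \textit{Torification and factorization of birational maps}, J. Amer. Math. Soc. \textbf{15} (2002), 531--572.

\bibitem{Ba} V. Batyrev, \textit{Stringy Hodge numbers of varieties with Gorenstein canonical singularities}, in: Integrable systems and algebraic geometry (Kobe/Kyoto, 1997), World Scientific, 1998, 1--32.

\bibitem{BL1} L. Borisov and A. Libgober, \textit{Elliptic genera of singular varieties}, Duke Math. J. \textbf{116} (2003), 319--351.

\bibitem{BL2} L. Borisov and A. Libgober, \textit{McKay correspondence for elliptic genera}, Ann. of Math. (2) \textbf{161} (2005), 1521--1569.

\bibitem{Liu} H. Liu, \textit{Invariance of elliptic genus under wall-crossing}, arXiv:2405.12587.

\bibitem{RW} R. Rim\'anyi and A. Weber, \textit{Elliptic classes of Schubert varieties via Bott--Samelson resolution}, J. Topol. \textbf{13} (2020), 1139--1182.

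\bibitem{To} B. Totaro, \textit{Chern numbers for singular varieties and elliptic homology}, Ann. of Math. (2) \textbf{151} (2000), 757--791.

\bibitem{Ve1} W. Veys, \textit{Stringy zeta functions for $\Q$-Gorenstein varieties}, Duke Math. J. \textbf{120} (2003), 469--514.

\bibitem{Ve2} W. Veys, \textit{Stringy invariants of normal surfaces}, J. Algebraic Geom. \textbf{13} (2004), 115--141.

\bibitem{Ve3} W. Veys, \textit{Arc spaces, motivic integration and stringy invariants}, in: Singularity theory and its applications, Adv. Stud. Pure Math. \textbf{43}, Math. Soc. Japan, 2006, 529--572.

\bibitem{Wa1} R. Waelder, \textit{Equivariant elliptic genera}, Pacific J. Math. \textbf{235} (2008), 345--377.

\bibitem{Wa2} R. Waelder, \textit{Equivariant elliptic genera and local McKay correspondences}, Asian J. Math. \textbf{12} (2008), 251--284.

\bibitem{Wa3} R. Waelder, \textit{Singular McKay correspondence for normal surfaces}, preprint, 2008.

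\end{thebibliography}

\end{document}
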